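\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linktoc=page]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Coalg}{\mathbf{Coalg}}
\newcommand{\Un}{\mathbf{Un}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ca}{\mathcal}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Realisability in coalgebras]{Realisability in coalgebras: automorphism groups and endomorphism monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every group is the full automorphism group of a coalgebra, over any field. This settles the realisability problem studied by Costoya, M\'endez and Viruel, who obtained every group as a quotient of such an automorphism group. Our coalgebras are connected and cocommutative, have no non-zero coderivations, and acquire no new automorphisms under field extension. Over an infinite field we show moreover that every small category with zero morphisms embeds fully in the category of coalgebras, so that the endomorphism monoids of connected coalgebras are exactly the monoids with zero. The latter statement fails over every finite field. The coalgebras are glued from non-noetherian formal curves, whose rigidity comes from gaps in their value semigroups.
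\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{CMV}, Costoya, M\'endez and Viruel take up the \emph{group realisability problem} for coalgebras over a field $k$: given a group $G$, is there a coalgebra $C$ with $\Aut(C)\cong G$? For graphs the answer is a classical theorem of Frucht, de Groot and Sabidussi \cite{Frucht,deGroot,Sabidussi}, and the question has since been treated in many other categories, see \cite{Babai,PT}. By attaching a coalgebra to each directed graph, it is shown in \cite{CMV} that every group is the group of permutations which $\Aut(C)$ induces on the grouplike elements of some $C$. Every edge of the graph contributes automorphisms that fix all grouplike elements, so this yields $G$ as a quotient of $\Aut(C)$. To our knowledge, no stronger result has been available. The difficulty is that coalgebras tend to have unwanted automorphisms. A non-central unit of the dual algebra gives an inner one, and in the finite-dimensional cocommutative case the identity can be perturbed by nilpotent elements of the socle.

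We solve the problem for all groups and all fields. Theorem~\ref{thm:groups} provides a connected cocommutative coalgebra $C$ of dimension $\max(|G|,\aleph_0)$ with $\Aut(C)\cong G$. This remains the automorphism group after any extension of the field, and every action of a cocommutative Hopf algebra on $C$ factors through the group algebra $kG$. Infinite dimension is unavoidable in general, already for the group of order three.

Over an infinite field the same construction controls all morphisms. By Theorem~\ref{thm:universal}, any category with zero morphisms and a small dense subcategory has a fully faithful functor to the category of coalgebras, with connected cocommutative values. This applies to small categories with zero morphisms, and to pointed locally presentable categories such as groups or Lie algebras. In particular, a monoid is the endomorphism monoid of a connected coalgebra if and only if it has a zero. Over a finite field this characterisation is false, because of the Frobenius map.

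The global strategy is borrowed from topology. De Groot \cite{deGroot} replaces the edges of a graph by copies of a rigid continuum, and Trnkov\'a \cite{Trnkova} controls all non-constant maps by using the continua of Cook \cite{Cook}; the method is developed systematically in \cite{PT}. What has to be found is a coalgebra that can play the role of such a continuum. In characteristic zero, it is the continuous dual of the complete local domain topologically generated by
\[
t\qquad\text{and}\qquad t^{\,i+1/\ell_i}+t^{\,i+2/\ell_i}\quad(i\geq1),
\]
where $\ell_i$ is the $i$-th odd prime. The second exponent of each binomial is a gap of the value semigroup. As in Zariski's study of the moduli of plane branches \cite{Zariski}, such a term restricts the possible changes of parameter. Here the $i$-th binomial determines $t$ to an order of roughly $i$, and all of them together leave only the identity and the trivial endomorphism. A connected coalgebra has a single point, so we glue these curves along tangent vectors instead of endpoints.

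The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation for coalgebras and series, and reduces the categories in question to pointed unary algebras. Section~\ref{sec:gluing} describes the gluing construction for an abstract triple of local domains, and determines its morphisms under rigidity assumptions. Section~\ref{sec:curves} constructs domains that satisfy these assumptions, deduces the realisability theorems and shows that their hypotheses are needed.

\section{Preliminaries}\label{sec:prelim}

This section collects the background used later: the duality between coalgebras and pseudocompact algebras, a field of series with rational exponents, and two combinatorial facts from the theory of full embeddings. Throughout, $k$ is a field and $\bar k$ is an algebraic closure.

\subsection{Coalgebras and pseudocompact algebras}\label{sec:duality}

Standard references are \cite{Sweedler,Montgomery}. Coalgebras are coassociative and counital, and they form a category $\Coalg_k$. A coalgebra is \emph{connected} if its coradical is one-dimensional. A \emph{coderivation} of $C$ is a linear map $\delta\colon C\to C$ with $\Delta\delta=(\delta\otimes1+1\otimes\delta)\Delta$.

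A \emph{pseudocompact algebra} is a complete Hausdorff topological $k$-algebra in which $0$ has a basis of neighbourhoods consisting of ideals of finite codimension. Products and closed subalgebras of such algebras are again pseudocompact. \emph{Homomorphisms, derivations and functionals on pseudocompact algebras are always understood to be $k$-linear and continuous.}

\begin{thm}\cite[Theorem~3.6]{Simson}\label{thm:duality}
The functor $C\mapsto C^*$ is an anti-equivalence between $\Coalg_k$ and the category of pseudocompact algebras. Its inverse is the continuous dual.
\end{thm}

This is a restriction of the duality between vector spaces and linearly compact spaces. Hence injective maps correspond to surjective ones, and a continuous linear surjection between pseudocompact algebras is a topological quotient map. Coderivations of $C$ correspond to derivations of $C^*$. A \emph{topological basis} of $C^*$ is a family $(b_j)_{j\in J}$ for which $(c_j)\mapsto\sum c_jb_j$ is a homeomorphism $k^J\to C^*$. The coefficient functionals then form a basis of $C$, in which the comultiplication is the transpose of the multiplication table of the $b_j$.

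We call a pseudocompact algebra $R$ \emph{local} if it is a local ring with residue field $k$; these are the duals of connected coalgebras. We write $\eps\colon R\to k$ for the residue map and $\m_R$ for its kernel. Elements of $\m_R$ are topologically nilpotent, so closed subalgebras of $R$ are local too. Homomorphisms between local algebras commute with $\eps$, and among them is the \emph{trivial} one $f\mapsto\eps(f)1$. A \emph{tangent vector} of $R$ is a functional $\xi$ with
\[
\xi(fg)=\xi(f)\eps(g)+\eps(f)\xi(g),
\]
equivalently one that vanishes on $1$ and on $\m_R^2$. Tangent vectors are the primitive elements of the dual coalgebra.

\subsection{Series with rational exponents}\label{sec:series}

Let $\Lambda$ be the set of formal sums $f=\sum_{r\in\Q}c_rt^r$ with $c_r\in\bar k$, such that for each $N$ only finitely many $r<N$ have $c_r\neq0$. The $r$ with $c_r\neq 0$ are the \emph{exponents} of $f$. The least of them is denoted $v(f)$, with $v(0)=\infty$. Then $\Lambda$ is a field, complete for the valuation $v$. We write $f\equiv g\pmod{t^N}$ when $v(f-g)\geq N$.

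Let $\ell$ be a prime that is invertible in $k$. If $v(u-1)>0$, the binomial series defines an $\ell$-th root $u^{1/\ell}$ with $v(u^{1/\ell}-1)>0$. For two such elements,
\begin{equation}\label{eq:roots}
v(u^{1/\ell}-u_0^{1/\ell})\geq v(u-u_0).
\end{equation}
Every non-zero element of $\Lambda$ has the form $\beta t^\lambda u$ with $\beta\in\bar k^\times$ and $v(u-1)>0$. Its $\ell$-th roots are the elements $\rho\,t^{\lambda/\ell}u^{1/\ell}$ with $\rho^\ell=\beta$.

Write $\Z_{(\ell)}$ for the ring of rationals with denominator prime to $\ell$. The \emph{$\ell$-residue} of $r\in\ell^{-1}\Z_{(\ell)}$ is the unique $n\in\{0,\dots,\ell-1\}$ with $r-n/\ell\in\Z_{(\ell)}$. The series with all exponents in $\Z_{(\ell)}$ form a closed subfield $\Lambda_\ell$, which contains $u^{1/\ell}$ whenever it contains $u$ and $v(u-1)>0$. For $g_0,\dots,g_{\ell-1}\in\Lambda_\ell$, the exponents of $g_nt^{n/\ell}$ have $\ell$-residue $n$, and therefore
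\begin{equation}\label{eq:components}
v\Big(\sum_{n=0}^{\ell-1}g_nt^{n/\ell}\Big)=\min_n v(g_nt^{n/\ell}).
\end{equation}

\subsection{Pointed unary algebras}

For a non-empty set $\Omega$, let $\Un(\Omega)$ be the following category. An object is a pointed set $(X,*)$ with a pointed map $x\mapsto\omega x$ for each $\omega\in\Omega$. A morphism is a pointed map that commutes with all these operations.

Recall that a small full subcategory $\ca D$ of a locally small category $\ca K$ is \emph{dense} if the functor $K\mapsto\ca K(-,K)|_{\ca D}$ to presheaves on $\ca D$ is fully faithful. A small category is dense in itself, and every locally presentable category has a small dense subcategory. The next lemma is the pointed form of a standard reduction, cf.\ \cite{PT}.

\begin{lem}\label{lem:dense}
If $\ca K$ has zero morphisms and a small dense subcategory, there is a fully faithful functor $\ca K\to\Un(\Omega)$ for some $\Omega$.
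\end{lem}

\begin{proof}
We may assume that $\ca K$ and the dense subcategory $\ca D$ are non-empty. Let $\Omega$ be the set of morphisms of $\ca D$. For $K\in\ca K$, let $N(K)$ be the disjoint union of the sets $\ca K(D,K)$, $D\in\ca D$, with all zero morphisms identified to one point $*$. For $\omega\colon D'\to D$, put $\omega x=x\circ\omega$ if $x\in\ca K(D,K)$, and $\omega x=*$ otherwise.

The fixed points of the operation $\mathrm{id}_D$ form the subset $\ca K(D,K)$. Hence a morphism $N(K)\to N(K')$ restricts to maps $\ca K(D,K)\to\ca K(D,K')$, and these are natural in $D$. Conversely, a natural family of such maps preserves zero morphisms, by naturality with respect to $0\colon D\to D$, and so defines a morphism $N(K)\to N(K')$. Density now says that $N$ is fully faithful.
\end{proof}

By a theorem of Vop\v{e}nka, Pultr and Hedrl\'in \cite{VPH}, every set carries a \emph{rigid} binary relation, meaning that the identity is the only self-map which preserves it. We use it in the following form.

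\begin{lem}\label{lem:rigidrelation}
Let $\Omega$ be a non-empty set and $W=\Omega\sqcup\{o\}$. There is a rigid relation $E\subseteq W\times W$ without loops such that $(o,\omega)\in E$ for all $\omega\in\Omega$.
\end{lem}

\begin{proof}
Take a rigid relation $E_0$ on $\Omega$, the empty one if $\Omega$ is a singleton. It has no loops, since a loop would make a constant map preserve it. Put $E=E_0\cup(\{o\}\times\Omega)$, and let $\theta\colon W\to W$ preserve $E$. The elements of $\Omega$ are exactly the second coordinates of pairs in $E$, so $\theta$ maps $\Omega$ to itself and is the identity there. If $\theta(o)=\omega\in\Omega$, then $(\omega,\omega)\in E$, which is false. Hence $\theta(o)=o$.
\end{proof}

\section{Gluing along tangent vectors}\label{sec:gluing}

In this section we associate a connected cocommutative coalgebra to each pointed unary algebra. The unary algebra is first encoded as a directed graph. Each vertex then becomes a tangent vector, and each edge becomes a local domain with tangent vectors marking its ends. Three types of edge are used, and the third allows an operation to take the value $*$. We work with pseudocompact algebras and dualise at the end.

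\subsection{Frames and the associated functor}

\begin{defi}\label{def:frame}
A \emph{frame} consists of a commutative local pseudocompact algebra $A$ which is a domain, two tangent vectors $\sigma,\tau$ of $A$, and three closed subalgebras $A_1,A_2,A_3\subseteq A$, subject to the following conditions.
\begin{enumerate}[(F1)]
\item $A_i\subseteq A_j$ holds exactly when $i=j$ or $(i,j)=(3,2)$.
\item The map $(\sigma,\tau)\colon A_j\to k^2$ is surjective for $j=1,2$, and has image $k\times0$ for $j=3$.
\end{enumerate}
\end{defi}

Fix a frame, a non-empty set $\Omega$, and a relation $E$ on $W=\Omega\sqcup\{o\}$ as in Lemma~\ref{lem:rigidrelation}. Let $X\in\Un(\Omega)$. The set $V(X)$ of \emph{vertices} consists of a point $*$ and the symbols $[x,w]$, for $x\in X\setminus\{*\}$ and $w\in W$. We put $[*,w]=*$. For each $x\neq*$ there are two kinds of \emph{edges over $x$}. An edge $e$ has a source $e^-$, a target $e^+$ and an algebra $A_e$:
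\[
\begin{array}{l|c|c|l}
e & e^- & e^+ & A_e\\ \hline
(x,w,w'),\ \ (w,w')\in E & [x,w] & [x,w'] & A_1\\
(x,\omega),\ \ \omega\in\Omega & [x,\omega] & [\omega x,o] & A_2\text{ if }\omega x\neq*,\ \ A_3\text{ if }\omega x=*.
\end{array}
\]
Notice that $e^-$ differs from both $*$ and $e^+$, that $e^+=*$ exactly when $A_e=A_3$, and that every vertex other than $*$ is the source of some edge.

Define $R(X)\subseteq k\times\prod_eA_e$ to be the set of families $f=(c,(f_e)_e)$ for which there is a function $z\colon V(X)\to k$ with $z(*)=0$ and
\begin{equation}\label{eq:glue}
\eps(f_e)=c,\qquad\sigma(f_e)=z(e^-),\qquad\tau(f_e)=z(e^+)\qquad\text{for all edges }e.
\end{equation}
The function $z$ is determined by $f$, and we write $z_p(f)=z(p)$ for $p\in V(X)$. Let $\pi_e\colon R(X)\to A_e$ be the projection.

\begin{lem}\label{lem:RX}
$R(X)$ is a commutative local pseudocompact algebra. Each $\pi_e$ is surjective. The $z_p$ with $p\neq*$ are linearly independent tangent vectors, and $z_*=0$.
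\end{lem}

\begin{proof}
The existence of $z$ amounts to a set of linear equations between the functionals $\sigma\pi_e$ and $\tau\pi_e$, so $R(X)$ is a closed subspace. It contains $1$. If $f$ and $f'$ satisfy \eqref{eq:glue} with $(c,z)$ and $(c',z')$, then $ff'$ does so with $(cc',cz'+c'z)$. Hence $R(X)$ is a closed subalgebra and the $z_p$ satisfy the Leibniz rule. They are continuous, as $z_{e^-}=\sigma\pi_e$. The elements with $c=0$ are topologically nilpotent, so $R(X)$ is local.

By (F2), for any $c$ and any $z$ with $z(*)=0$, the equations \eqref{eq:glue} can be solved for each edge separately. This proves the linear independence. Given $g\in A_e$, we can choose $c=\eps(g)$ and $z$ with $z(e^-)=\sigma(g)$ and $z(e^+)=\tau(g)$, because $e^-\notin\{*,e^+\}$ and $\tau(g)=0$ if $e^+=*$. We may then take $f_e=g$, so $\pi_e$ is surjective.
\end{proof}

A morphism $h\colon X\to X'$ acts on vertices by $h[x,w]=[hx,w]$. If $e$ is an edge over $x$ and $hx\neq*$, replacing $x$ by $hx$ gives an edge $he$ with source $h(e^-)$ and target $h(e^+)$. Since $\omega x=*$ implies $\omega hx=*$, we have $A_{he}\subseteq A_e$. If instead $hx=*$, then $h(e^-)=h(e^+)=*$. Consequently there is a homomorphism $R(h)\colon R(X')\to R(X)$ with
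\begin{equation}\label{eq:Rh}
\pi_eR(h)=\begin{cases}\pi_{he}&\text{if }hx\neq*,\\ \text{trivial}&\text{if }hx=*,\end{cases}
\qquad\qquad z_pR(h)=z_{hp}.
\end{equation}
These formulas respect identities and composition, and the second one shows that $R(h)$ determines $h$. Let $C(X)$ be the coalgebra dual to $R(X)$. We have proved the following.

\begin{prop}\label{prop:functor}
The construction above is a faithful functor $C\colon\Un(\Omega)\to\Coalg_k$, whose values are connected and cocommutative.
\end{prop}

\subsection{Morphisms and coderivations}

For an edge $e$, let $J_e$ be the set of $g\in A_e$ with $\eps(g)=\sigma(g)=\tau(g)=0$. It contains the square of the maximal ideal of $A_e$, and so it is non-zero. We view $J_e$ as a subset of $R(X)$, by setting all other coordinates to zero. Then
\begin{equation}\label{eq:annihilate}
J_e\cdot\ker\pi_e=0.
\end{equation}

\begin{lem}\label{lem:factor}
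Every non-trivial homomorphism $\psi\colon R(X)\to A_j$ has the form $\chi\pi_e$, for some edge $e$ and some non-trivial homomorphism $\chi\colon A_e\to A_j$.
\end{lem}

\begin{proof}
Suppose that $\psi$ vanishes on all $J_e$. For $f\in\m_{R(X)}$, the element $f^2$ is the limit of the finite partial sums of $\sum_ef_e^2$, and $f_e^2\in J_e$. Thus $\psi(f)^2=0$, and $\psi$ is trivial because $A_j$ is a domain. Hence $\psi(g)\neq0$ for some $e$ and some $g\in J_e$. By \eqref{eq:annihilate}, $\psi$ vanishes on $\ker\pi_e$, and so it factors through the quotient map $\pi_e$.
\end{proof}

\begin{lem}\label{lem:induced}
Let $\Phi\colon R(X')\to R(X)$ be a homomorphism. Suppose that for every edge $e$ of $X$, the map $\pi_e\Phi\colon R(X')\to A$ is trivial or equals $\pi_{e'}$ for some edge $e'$ of $X'$. Then $\Phi=R(h)$ for a morphism $h\colon X\to X'$.
\end{lem}

\begin{proof}
Composing $\pi_e\Phi$ with $\sigma$ shows that $z_{e^-}\Phi$ is $z_*$ or $z_{e'^-}$. Every vertex other than $*$ is a source, and distinct vertices have distinct functionals. So there is a unique map $\eta\colon V(X)\to V(X')$ with $z_p\Phi=z_{\eta p}$. Composing with $\tau$ as well, we find that each edge $e$ satisfies one of the following:
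\begin{enumerate}[(a)]
\item $\pi_e\Phi$ is trivial, and $\eta(e^-)=\eta(e^+)=*$;
\item $\pi_e\Phi=\pi_{e'}$, and $\eta(e^-)=e'^-\neq*$, $\eta(e^+)=e'^+$.
\end{enumerate}
In case (b) we have $A_{e'}\subseteq A_e$, as $\pi_{e'}$ is surjective. By (F1), the edges $e$ and $e'$ are then of the same kind.

Fix $x\neq*$. For $(w,w')\in E$, the vertices $[x,w]$ and $[x,w']$ are either both sent to $*$, or sent to $[x',u]$ and $[x',u']$ with $x'\neq*$ and $(u,u')\in E$. The graph $(W,E)$ is connected. Hence either $\eta[x,w]=*$ for all $w$, or $\eta[x,w]=[x',\theta w]$ for a single $x'\neq*$ and a map $\theta$ that preserves $E$. By rigidity, $\theta$ is the identity. Thus there is a pointed map $h\colon X\to X'$ with $\eta[x,w]=[hx,w]$ for all $x$ and $w$. An edge of the first kind is determined by its ends, so $\pi_e\Phi$ is given by the first formula of \eqref{eq:Rh} for all such edges $e$.

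Now let $e=(x,\omega)$. If $hx=*$, we are in case (a), and so $h(\omega x)=*=\omega hx$. If $hx\neq*$, we are in case (b), and $e'$ is an edge of the second kind with source $[hx,\omega]$. Therefore $e'=(hx,\omega)$, and comparing targets gives $h(\omega x)=\omega hx$. This shows that $h$ is a morphism and that $\pi_e\Phi=\pi_eR(h)$ for every edge $e$. Both homomorphisms commute with $\eps$, so they are equal.
\end{proof}

\begin{defi}
A frame is called
\begin{itemize}
\item \emph{rigid}, if every surjective homomorphism $A_i\to A_j$ is an inclusion of subalgebras of $A$;
\item \emph{strongly rigid}, if every non-trivial homomorphism $A_i\to A_j$ is such an inclusion;
\item \emph{infinitesimally rigid}, if none of $A_1,A_2,A_3$ has a non-zero derivation.
\end{itemize}
\end{defi}

\begin{thm}\label{thm:gluing}
Let $C\colon\Un(\Omega)\to\Coalg_k$ be the functor associated to a frame.
\begin{enumerate}[(1)]
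\item If the frame is rigid, every injective coalgebra map $C(X)\to C(X')$ is of the form $C(h)$. In particular, $C$ induces a bijection from the isomorphisms $X\to X'$ to the isomorphisms $C(X)\to C(X')$.
\item If the frame is strongly rigid, $C$ is fully faithful.
\item If the frame is infinitesimally rigid, no $C(X)$ has a non-zero coderivation.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Phi\colon R(X')\to R(X)$ be dual to a coalgebra map. By Lemma~\ref{lem:factor}, each $\pi_e\Phi$ is trivial or of the form $\chi\pi_{e'}$ with $\chi\colon A_{e'}\to A_e$ non-trivial. In the situation of (2), $\chi$ is an inclusion. In the situation of (1), $\Phi$ and $\pi_e$ are surjective, hence so is $\chi$, and again it is an inclusion. In both cases Lemma~\ref{lem:induced} applies. If an isomorphism and its inverse are $C(h)$ and $C(h')$, then $h$ and $h'$ are mutually inverse by faithfulness.

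For (3) we may assume that $X\neq\{*\}$, so that the $\pi_e$ are jointly injective. Let $D$ be a derivation of $R(X)$, and choose $0\neq g\in J_e$. For $f\in\ker\pi_e$, equation \eqref{eq:annihilate} gives
\[
0=\pi_eD(fg)=\pi_e(Df)\,g,
\]
so that $Df\in\ker\pi_e$. Thus $D$ induces a derivation of $A_e$, which vanishes. Hence $\pi_eD=0$ for all $e$, and $D=0$.
\end{proof}

\section{Rigid curves and coalgebras}\label{sec:curves}

We now construct a frame inside the field $\Lambda$, and establish its rigidity by examining exponents. Theorem~\ref{thm:gluing} then gives the realisability results. In the last subsection we show that the restrictions appearing in them are necessary.

\subsection{A family of formal curves}

Choose odd primes $\ell_1<\ell_2<\cdots$ that are invertible in $k$. Choose also a sequence $\alpha_1,\alpha_2,\ldots$ in $k^\times$ such that
\begin{equation}\label{eq:alpha}
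\parbox{0.8\textwidth}{the value $1$ occurs, and every value that occurs does so at infinitely many even and infinitely many odd indices.}
\end{equation}
The constant sequence $1$ is sufficient for everything except Theorem~\ref{thm:universal}(2) in positive characteristic. For $i\geq1$, put
\[
a_i=i+\frac1{\ell_i},\qquad s_i=t^{1/\ell_i},\qquad x_i=t^i(s_i+\alpha_is_i^2)=t^{a_i}(1+\alpha_is_i).
\]
For a set $S$ of positive integers, let $A_S$ be the closure in $\Lambda$ of the algebra $k[t,x_i:i\in S]$. We write $A$ for $A_S$ when $S$ contains all positive integers.

Let $F_i(t,Y)\in k[t][Y]$ be the characteristic polynomial of multiplication by $x_i$ on the free $k[t]$-module $k[s_i]$. It is monic of degree $\ell_i$ in $Y$, and $F_i(t,x_i)=0$. In $\bar k[Z,Y]$ we have
\begin{equation}\label{eq:F}
F_i(Z^{\ell_i},Y)=\prod_{\zeta^{\ell_i}=1}\Big(Y-Z^{i\ell_i}\big(\zeta Z+\alpha_i\zeta^2Z^2\big)\Big).
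\end{equation}
The roots are divisible by $Z^{\ell_i+1}$, so all non-leading coefficients of $F_i$ lie in $t^2k[t]$.

A \emph{standard monomial} of $A_S$ is a finite product $t^j\prod_{i\in S}x_i^{n_i}$ with $j\geq0$ and $0\leq n_i<\ell_i$.

\begin{lem}\label{lem:basis}
For every $S$, the following hold.
\begin{enumerate}[(1)]
\item $A_S$ is a local pseudocompact algebra and a domain. Its standard monomials have pairwise distinct valuations and form a topological basis.
\item If $0\neq f\in A$ and $v(f)$ has $\ell_i$-residue $n$, then $v(f)\geq na_i$.
\item The coefficients of the standard monomials $t$ and $x_i$ are tangent vectors of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
The valuation $j+\sum n_ia_i$ of a standard monomial has $\ell_i$-residue $n_i$ for each $i$, so it determines the monomial. Since $a_i\to\infty$, only finitely many of these valuations lie below a given bound. Hence every infinite $k$-linear combination of standard monomials converges in $\Lambda$, and its valuation is the least valuation of a monomial that occurs in it. These combinations thus form a subspace isomorphic to a product of copies of $k$, which is complete and therefore closed. The relations $F_i(t,x_i)=0$ show that the standard monomials span $k[t,x_i:i\in S]$, so this subspace is $A_S$. The ideals $\{f:v(f)\geq N\}$ have finite codimension, and the elements without constant term are topologically nilpotent. This proves (1).

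In (2), $v(f)$ is the valuation of a standard monomial with $n_i=n$, which is at least $na_i$. For (3), the relation $F_i(t,x_i)=0$ rewrites $x_i^{\ell_i}$ as a combination of standard monomials divisible by $t^2$. So the expansion of a product of two non-constant standard monomials involves only monomials of total degree at least two. By continuity, the functionals in question vanish on $\m_A^2$.
\end{proof}

Let $S_1$ be the set of even positive integers, $S_2$ the set of odd ones, and $S_3=S_2\setminus\{1\}$. Put $A_j=A_{S_j}$. Let $\sigma$ be the coefficient of $t$, and let $\tau$ be the sum of the coefficients of $x_1$ and $x_2$. By Lemma~\ref{lem:basis}, these data satisfy (F1) and (F2). We call them the \emph{standard frame} with parameters $(\ell_i,\alpha_i)$.

\subsection{Rigidity}

The following proposition is the main step of the paper.

\begin{prop}\label{prop:rigid}
Let $S$ be one of $S_1,S_2,S_3$, and let $\varphi\colon A_S\to A$ be a non-trivial homomorphism. Then there is an integer $\lambda\geq1$, equal to $1$ or to a power of the characteristic of $k$, such that
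\[
\varphi(t)=t^\lambda,\qquad v(\varphi f)=\lambda\,v(f)\ \text{ for all }f,\qquad\alpha_i^\lambda=\alpha_i\ \text{ for all }i.
\]
If $\lambda=1$, then $\varphi$ is the inclusion.
\end{prop}

\begin{proof}
Put $y=\varphi(t)\in\m_A$ and $y_i=\varphi(x_i)$ for $i\in S$. Then $F_i(y,y_i)=0$. Substituting an $\ell_i$-th root of $y$ for $Z$ in \eqref{eq:F}, we obtain
\begin{equation}\label{eq:yi}
y_i=y^i(r_i+\alpha_ir_i^2)\qquad\text{for some }r_i\in\Lambda\text{ with }r_i^{\ell_i}=y.
\end{equation}
If $y=0$, then all $y_i$ vanish and $\varphi$ is trivial. So we can write
\[
y=\beta t^\lambda u,\qquad r_i=\rho_i\,t^{\lambda/\ell_i}u^{1/\ell_i},\qquad\rho_i^{\ell_i}=\beta,
\]
with $\beta\in k^\times$, a rational number $\lambda\geq1$, and $v(u-1)>0$. In particular $v(y_i)=\lambda a_i$. Thus $\varphi$ multiplies the valuation of every standard monomial by $\lambda$. The resulting valuations are still distinct, and therefore $v(\varphi f)=\lambda v(f)$ for all $f$.

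\smallskip
\emph{Step 1: $\lambda$ is an integer.}
Write $\lambda=b/d$ with positive integers $b,d$, and choose $i\in S$ with $\ell_i>b$. Let $n$ be the $\ell_i$-residue of $v(y_i)=\lambda a_i$. By Lemma~\ref{lem:basis}(2) we have $n\leq\lambda$. Moreover $(\lambda-n)a_i\in\Z_{(\ell_i)}$, and $\ell_ia_i$ is a unit of $\Z_{(\ell_i)}$. So $\ell_i$ divides the integer $b-nd$, which lies between $0$ and $b$. Hence $\lambda=n$.

\smallskip
\emph{Step 2: a congruence.}
Fix $i\in S$ with $i>\lambda+1$ and $\ell_i>2\lambda$. We drop the index from $\ell_i,a_i,s_i,x_i,\alpha_i,\rho_i$.

Standard monomials that do not involve $x$ lie in $\Lambda_\ell$, and all others have valuation at least $a$. Hence $y\equiv y_0\pmod{t^a}$ for some $y_0\in\Lambda_\ell$. The element $u_0=\beta^{-1}t^{-\lambda}y_0$ lies in $\Lambda_\ell$ and satisfies $u\equiv u_0\pmod{t^{a-\lambda}}$. Put $w=u_0^{1/\ell}\in\Lambda_\ell$. By \eqref{eq:roots},
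\begin{equation}\label{eq:w}
u^{1/\ell}\equiv w\pmod{t^{a-\lambda}}.
\end{equation}
The element $c=\beta^i\rho\,w^{i\ell+1}$ lies in $\Lambda_\ell$ and has valuation $0$, and \eqref{eq:yi} gives
\begin{equation}\label{eq:first}
y_i\equiv t^{\lambda a}\,c\,(1+\alpha\rho ws^\lambda)\pmod{t^{(\lambda+1)a-\lambda}}.
\end{equation}
The exponents of the right hand side have $\ell$-residue $\lambda$ or $2\lambda$.

On the other hand $y_i\in A$, so that $y_i=\sum_{n=0}^{\ell-1}f_nx^n$ with $f_n\in A\cap\Lambda_\ell$. The exponents of $f_\lambda x^\lambda=t^{\lambda a}f_\lambda(1+\alpha s)^\lambda$ have $\ell$-residues between $\lambda$ and $2\lambda$. We claim that
\begin{equation}\label{eq:second}
y_i\equiv f_\lambda x^\lambda\pmod{t^{(\lambda+1)a-\lambda}}.
\end{equation}
Suppose that $g=\sum_{n\neq\lambda}f_nx^n$ has valuation less than $(\lambda+1)a-\lambda$. The valuation of a non-zero term $f_nx^n$ has $\ell$-residue $n$, so $v(g)$ has some $\ell$-residue $n\neq\lambda$. But $g=y_i-f_\lambda x^\lambda$, and the descriptions of the exponents above show that $\lambda\leq n\leq2\lambda$. Thus $n\geq\lambda+1$, and Lemma~\ref{lem:basis}(2) gives $v(g)\geq(\lambda+1)a$. This contradiction proves the claim.

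Combining \eqref{eq:first} with \eqref{eq:second} and dividing by $t^{\lambda a}$, we arrive at
\begin{equation}\label{eq:key}
c\,(1+\alpha\rho ws^\lambda)\equiv f_\lambda\,(1+\alpha s)^\lambda\pmod{t^{a-\lambda}}.
\end{equation}

\smallskip
\emph{Step 3: comparison of terms.}
Both sides of \eqref{eq:key} are polynomials in $s$ over $\Lambda_\ell$, of degree at most $\lambda<\ell$. By \eqref{eq:components}, the congruence holds for the terms of each degree separately. Note that $a-\lambda>1$, whereas $v(s^j)<1$ for $j\leq\lambda$.

In degree $0$ we get $f_\lambda\equiv c\pmod{t^{a-\lambda}}$, and so $v(f_\lambda)=0$. In degree $j$ with $0<j<\lambda$ we get $v\big(\binom\lambda j\alpha^jf_\lambda s^j\big)>1$, which forces $\binom\lambda j=0$ in $k$. Therefore $\lambda$ is $1$ or a power of the characteristic. In degree $\lambda$ we get $c\alpha\rho w\equiv c\alpha^\lambda\pmod{t^{a-\lambda-1}}$. By \eqref{eq:w}, this means that
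\[
\rho\,u^{1/\ell}\equiv\alpha^{\lambda-1}\pmod{t^{a-\lambda-1}}.
\]
Comparing constant terms and then taking $\ell$-th powers, we conclude that
\[
\rho_i=\alpha_i^{\lambda-1}\qquad\text{and}\qquad v(u-1)\geq a_i-\lambda-1
\]
for all sufficiently large $i\in S$.

Since $u$ does not depend on $i$, it follows that $u=1$. Also $\beta=\alpha_i^{(\lambda-1)\ell_i}$ for all large $i\in S$. By \eqref{eq:alpha} one of these $\alpha_i$ equals $1$, so $\beta=1$ and $y=t^\lambda$. Again by \eqref{eq:alpha}, for every value $\alpha$ of the sequence, $\alpha^{\lambda-1}$ is an $\ell_i$-th root of unity for two different primes $\ell_i$. Hence $\alpha^\lambda=\alpha$.

\smallskip
\emph{Step 4: the case $\lambda=1$.}
Now $y=t$. For every $i\in S$, equation \eqref{eq:yi} reads $y_i=t^i(\rho_is_i+\alpha_i\rho_i^2s_i^2)$. Here $\rho_i\in k^\times$, as it is the leading coefficient of $y_i$. So $A$ contains
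\[
y_i-\rho_ix_i=\alpha_i\rho_i(\rho_i-1)\,t^{\,i+2/\ell_i}.
\]
The number $i+2/\ell_i$ has $\ell_i$-residue $2$ and is less than $2a_i$. By Lemma~\ref{lem:basis}(2), this element is zero. Thus $\rho_i=1$ and $y_i=x_i$, and $\varphi$ is the inclusion by continuity.
\end{proof}

The infinitesimal counterpart uses the same gaps.

\begin{prop}\label{prop:derivations}
If $S$ is infinite, $A_S$ has no non-zero derivation.
\end{prop}

\begin{proof}
Let $D$ be a derivation, $g=Dt$ and $i\in S$. The restriction $k[t,x_i]\to\Lambda$ of $D$ extends to $k(s_i)$, because this field is finite and separable over $k(t)$. The extension satisfies $t\,Ds_i=\ell_i^{-1}gs_i$. Reading $a_i$ as an element of $k$, we obtain
\begin{equation}\label{eq:derivative}
t\,Dx_i-a_i\,g\,x_i=\ell_i^{-1}\alpha_i\,g\,t^{\,i+2/\ell_i}.
\end{equation}
The left hand side lies in $A$. If $g\neq0$, choose $i\in S$ so large that $v(g)<i$ and $v(g)\in\Z_{(\ell_i)}$. The valuation of the right hand side then has $\ell_i$-residue $2$ and is less than $2a_i$, contrary to Lemma~\ref{lem:basis}(2). So $g=0$. Now \eqref{eq:derivative} gives $Dx_i=0$ for all $i\in S$, and $D=0$ by continuity.
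\end{proof}

\begin{cor}\label{cor:frame}
The standard frame is rigid and infinitesimally rigid. It is strongly rigid if $k$ has characteristic zero, or if the sequence $(\alpha_i)$ takes infinitely many values.
\end{cor}

\begin{proof}
Let $\varphi\colon A_i\to A_j$ be non-trivial, with $\lambda$ as in Proposition~\ref{prop:rigid}. The positive valuations in its image are at least $\lambda$. If $\varphi$ is surjective, this image contains $t$, and so $\lambda=1$. In general, $\lambda>1$ implies that the characteristic is positive and that all the $\alpha_i$ are $(\lambda-1)$-th roots of unity. Infinitesimal rigidity is Proposition~\ref{prop:derivations}.
\end{proof}

\subsection{Realisation of categories, monoids and groups}

From now on, $C$ denotes the functor of Proposition~\ref{prop:functor} for a standard frame.

\begin{thm}\label{thm:universal}
Let $k$ be a field, and let $\ca K$ be a category with zero morphisms and a small dense subcategory. There is a faithful functor $\ca K\to\Coalg_k$, with connected cocommutative values, which
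\begin{enumerate}[(1)]
\item is bijective on the isomorphisms between any two objects;
\item is fully faithful if $k$ is infinite.
\end{enumerate}
\end{thm}

\begin{proof}
If $k$ is infinite, choose a sequence $(\alpha_i)$ that satisfies \eqref{eq:alpha} and takes infinitely many values. Otherwise take $\alpha_i=1$. Compose the functor of Lemma~\ref{lem:dense} with $C$, and apply Theorem~\ref{thm:gluing} and Corollary~\ref{cor:frame}.
\end{proof}

\begin{cor}\label{cor:monoids}
Over an infinite field, a monoid is isomorphic to the endomorphism monoid of a connected coalgebra if and only if it has a zero. The coalgebra can be taken to be cocommutative.
\end{cor}

\begin{proof}
The trivial endomorphism of a connected coalgebra is a zero. Conversely, a monoid with zero is a one-object category with zero morphisms.
\end{proof}

Part (1) of the theorem also answers, for coalgebras, the realisability question for arrows posed in \cite[Question~1.1]{CMVarrow}.

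\begin{cor}
Let $k$ be any field and let $H$ be a subgroup of a product of groups $G_1\times G_2$. There are a coalgebra map $f\colon C_1\to C_2$ and isomorphisms $\Aut(C_j)\cong G_j$, under which $H$ is the set of pairs $(g_1,g_2)$ with $g_2f=fg_1$.
\end{cor}

\begin{proof}
Consider the category with two objects $1,2$, endomorphism monoids $G_1,G_2$, and no arrows $2\to1$. The arrows $1\to2$ are the cosets $c\in(G_1\times G_2)/H$, with composition $g_2\circ c\circ g_1=(g_1^{-1},g_2)c$. Adjoin zero morphisms, apply Theorem~\ref{thm:universal}(1), and let $f$ be the image of the coset $H$.
\end{proof}

For a single group, we can say more. We first record the dimension of the coalgebras $C(X)$ and their behaviour under extension of scalars.

\begin{lem}\label{lem:basechange}
If $X\neq\{*\}$, then $C(X)$ has dimension $\max(|X|,|\Omega|,\aleph_0)$. For a field extension $K/k$, the coalgebra $C(X)\otimes K$ is isomorphic, naturally in $X$, to the one obtained from the same relation $E$ and the standard frame over $K$ with the same parameters.
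\end{lem}

\begin{proof}
By \eqref{eq:glue} and Lemma~\ref{lem:basis}, the following elements form a topological basis of $R(X)$:
\begin{itemize}
\item the unit $1$;
\item for each vertex $p\neq*$, the family whose entry at $e$ is $t$ if $e^-=p$, is whichever of $x_1,x_2$ lies in $A_e$ if $e^+=p$, and is $0$ otherwise;
\item for each edge $e$, the standard monomials of $A_e$ other than $1,t,x_1,x_2$, viewed in $J_e$.
\end{itemize}
Counting them gives the dimension. Their multiplication table, and the matrices of the maps $R(h)$, are determined by the graphs and the polynomials $F_i$. None of these changes when $k$ is replaced by $K$.
\end{proof}

Recall that a Hopf algebra $H$ \emph{acts} on a coalgebra $C$ if $C$ is an $H$-module for which $H\otimes C\to C$ is a coalgebra map.

\begin{thm}\label{thm:groups}
Let $k$ be a field, $G$ a group and $\kappa\geq|G|$ an infinite cardinal. There is a connected cocommutative $k$-coalgebra $C$ of dimension $\kappa$, with an action of $G$, such that:
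\begin{enumerate}[(1)]
\item the map $G\to\Aut(C)$ is an isomorphism, and so is $G\to\Aut_K(C\otimes K)$ for every field extension $K/k$;
\item no $C\otimes K$ has a non-zero coderivation;
\item every action of a cocommutative Hopf algebra $H$ on $C$ is induced by a unique Hopf algebra map $H\to kG$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Omega\supseteq G$ be a set of cardinality $\kappa$, and let $X=G\sqcup\{*\}$. The elements of $G$ operate on $X$ by left multiplication, and the remaining elements of $\Omega$ operate as the identity. The automorphisms of $X$ in $\Un(\Omega)$ are the maps $x\mapsto xg^{-1}$, so $\Aut(X)\cong G$. Put $C=C(X)$. The dimension, (1) and (2) follow from Lemma~\ref{lem:basechange}, together with Theorem~\ref{thm:gluing} and Corollary~\ref{cor:frame} applied over $K$.

For (3), let $L$ be the algebra of linear endomorphisms of $C$, and let $\theta\colon H\to L$ and $\iota\colon kG\to L$ be the two actions. By \eqref{eq:Rh}, $G$ freely permutes the linearly independent elements $z_{[x,o]}\in C$ for $x\in G$. Hence $\iota$ is injective. It is therefore enough to show that $\theta=\iota f$ for a coalgebra map $f$. Such an $f$ is unique and is an algebra map, and bialgebra maps preserve antipodes. The inclusion $\theta(H)\subseteq\iota(kG)$ and the comultiplicativity and counitality of $\iota^{-1}\theta$ can be tested after extending scalars. By (1) and (2), we may thus assume that $k$ is algebraically closed.

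Then $H$ is pointed. It is the direct sum of the subcoalgebras $H^1g$, where $g$ ranges over the grouplike elements and $H^1$ is the irreducible component of $1$ \cite[Corollary~5.6.4]{Montgomery}. Each such $g$ acts as an automorphism of $C$, hence as some $\bar g\in G$. Let $I_n$ be the kernel of the counit on the $n$-th term of the coradical filtration of $H^1$. We have $I_0=0$, and by \cite[Lemma~5.3.2]{Montgomery},
\[
\Delta h-h\otimes1-1\otimes h\in I_{n-1}\otimes I_{n-1}\qquad\text{for }h\in I_n.
\]
If $I_{n-1}$ acts as zero, then $I_n$ acts by coderivations, and so as zero by (2). By induction, $H^1$ acts through its counit $\eps_H$. Consequently $\theta=\iota f$ for the coalgebra map defined by $f(hg)=\eps_H(h)\bar g$, for $h\in H^1$.
\end{proof}

\subsection{Finite dimension and finite fields}

We close with two observations on the hypotheses. The first shows that Theorem~\ref{thm:groups} has no finite-dimensional version for finite groups. For example, over an algebraically closed field, the least dimension of a coalgebra with automorphism group $\Z/3$ is exactly $\aleph_0$.

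\begin{prop}
Let $k$ be algebraically closed. If $C$ is a finite-dimensional coalgebra with finite automorphism group, then $C^*\cong k^n$ and $\Aut(C)$ is the symmetric group on $n$ letters.
\end{prop}

\begin{proof}
Put $R=C^*$. The orbits of the connected algebraic group $R^\times$, acting on $R$ by conjugation, are finite and hence singletons. The units span $R$, so $R$ is commutative, and it is a product of local algebras. Suppose that a factor $B$ has $\m_B\neq0$. Choose a non-zero tangent vector $\xi$ of $B$ and a non-zero $b\in\m_B$ with $b\,\m_B=0$. For $c\in k$, the maps $f\mapsto f+c\,\xi(f)b$ are distinct endomorphisms of $B$, and they are invertible unless $1+c\,\xi(b)=0$. This gives infinitely many automorphisms of $R$. So every factor is $k$.
\end{proof}

The second observation shows that Corollary~\ref{cor:monoids}, and hence Theorem~\ref{thm:universal}(2), holds for no finite field.

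\begin{prop}
Let $M$ be the free monoid on two letters with a zero adjoined. If $k$ is finite, $M$ is not the endomorphism monoid of any connected $k$-coalgebra.
\end{prop}

\begin{proof}
Suppose that it is, and let $R$ be the dual local algebra, so that $\End(R)$ is anti-isomorphic to $M$. The zero of $M$ corresponds to the trivial endomorphism. As $M$ is infinite, so is $R$, and in particular $\m_R\neq0$. The only unit of $M$ is $1$, so all inner automorphisms of $R$ are the identity. Thus $1+\m_R$ is central, and $R$ is commutative.

With $q=|k|$, the map $f\mapsto f^q$ is then a central element of $\End(R)$. The centre of $M$ is $\{0,1\}$. The map is not the identity, since $f^q=f$ implies $f=0$ for $f\in\m_R$. So it is trivial, and $\m_R$ contains some $b\neq0$ with $b^2=0$. A connected coalgebra other than $k$ has a non-zero primitive element, so $R$ has a tangent vector $\xi\neq0$. Now $\chi(f)=\eps(f)+\xi(f)b$ defines a non-trivial endomorphism of $R$. Its image is finite, so $\chi$ is not the identity and has only finitely many distinct powers. But every element of $M$ other than $0$ and $1$ has infinitely many distinct powers.
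\end{proof}

\begin{thebibliography}{CMV20b}

\bibitem[Bab95]{Babai}
L.~Babai, \emph{Automorphism groups, isomorphism, reconstruction}, Handbook of Combinatorics, vol.~2, Elsevier, 1995, pp.~1447--1540.

\bibitem[Coo67]{Cook}
H.~Cook, \emph{Continua which admit only the identity mapping onto non-degenerate subcontinua}, Fund. Math. \textbf{60} (1967), 241--249.

\bibitem[CMV20a]{CMV}
C.~Costoya, D.~M\'endez and A.~Viruel, \emph{Representability of permutation representations on coalgebras and the isomorphism problem}, Mediterr. J. Math. \textbf{17} (2020); arXiv:1907.00626.

\bibitem[CMV20b]{CMVarrow}
C.~Costoya, D.~M\'endez and A.~Viruel, \emph{Realisability problem in arrow categories}, Collect. Math. \textbf{71} (2020); arXiv:1901.03152.

\bibitem[dG59]{deGroot}
J.~de Groot, \emph{Groups represented by homeomorphism groups I}, Math. Ann. \textbf{138} (1959), 80--102.

\bibitem[Fru39]{Frucht}
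R.~Frucht, \emph{Herstellung von Graphen mit vorgegebener abstrakter Gruppe}, Compositio Math. \textbf{6} (1939), 239--250.

\bibitem[Mon93]{Montgomery}
S.~Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics, vol.~82, Amer. Math. Soc., 1993.

\bibitem[PT80]{PT}
A.~Pultr and V.~Trnkov\'a, \emph{Combinatorial, algebraic and topological representations of groups, semigroups and categories}, North-Holland, 1980.

\bibitem[Sab60]{Sabidussi}
G.~Sabidussi, \emph{Graphs with given infinite group}, Monatsh. Math. \textbf{64} (1960), 64--67.

\bibitem[Sim01]{Simson}
D.~Simson, \emph{Coalgebras, comodules, pseudocompact algebras and tame comodule type}, Colloq. Math. \textbf{90} (2001), 101--150.

\bibitem[Swe69]{Sweedler}
M.~E. Sweedler, \emph{Hopf algebras}, W.~A. Benjamin, 1969.

\bibitem[Trn72]{Trnkova}
V.~Trnkov\'a, \emph{Non-constant continuous mappings of metric or compact Hausdorff spaces}, Comment. Math. Univ. Carolinae \textbf{13} (1972), 283--295.

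\bibitem[VPH65]{VPH}
P.~Vop\v{e}nka, A.~Pultr and Z.~Hedrl\'in, \emph{A rigid relation exists on any set}, Comment. Math. Univ. Carolinae \textbf{6} (1965), 149--155.

\bibitem[Zar06]{Zariski}
O.~Zariski, \emph{The moduli problem for plane branches}, University Lecture Series, vol.~39, Amer. Math. Soc., 2006.

\end{thebibliography}

\end{document}
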